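\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{natbib}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Aor}{\mathcal{A}_{\textit{oracle}}}
\newcommand{\Ptime}{\Phi_{\textit{time}}}
\newcommand{\Pmem}{\Phi_{\textit{mem}}}
\newcommand{\hrr}{\textbf{HRR}}
\newcommand{\oracle}{\textbf{HadaOracle}}
\newcommand{\heavy}{\textbf{HadaHeavy}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}{Remark}[section]

\title{Locally Private Heavy Hitters Without Martingales}
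\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit frequency estimation under local differential privacy (LDP).
Wu and Wirth (AISTATS 2022) showed that sketching gives a frequency oracle with
optimal error, and that hierarchical search on top of this oracle finds heavy
hitters with optimal error whenever the failure probability is at least inverse
polynomial in~$n$, the number of users. The server needs $\tilde O(n)$ time and
$\tilde O(\sqrt n)$ memory. Their algorithms split the users into random groups,
and most of their proof is a sequence of martingale arguments that control the
dependence between these groups.

We give a short proof of both results. If a median of group estimates is wrong,
then many groups are wrong for the same reason. When that reason is an
unrepresentative sample, we merge those groups into a single random sample and
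apply the Chernoff bound to it. This one step handles the rows of the sketch, the
levels of the search tree, and both of Wu and Wirth's partitioning schemes.
\end{abstract}

\section{Introduction}

A service that wants to learn which words or web addresses are popular need not
see what any one person typed. In the local model of differential privacy, used
for such tasks by Google and Apple \citep{EPK14,Apple17}, people randomize their
data before sending it. Formally, a set $\cU$ of $n\ge2$ users reports to a
server, and user $u$ holds an element $v^{(u)}$ of a domain $\cD$ of size
$d\ge2$. The \emph{frequency} of $v$ is $f[v]\doteq|\{u\in\cU:v^{(u)}=v\}|$.
Throughout, $\eps\in(0,1]$, and $\tilde O$ suppresses factors polynomial in
$\log n$, $\log d$ and $\log(1/\beta)$, where $\beta$ is the failure probability.

\begin{definition}[$\eps$-LDP]
A protocol is $\eps$-LDP if, for each value of the public randomness, each user's
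report comes from a randomized map $\mathcal A$ with
$\Pr[\mathcal A(v)\in Y]\le e^\eps\Pr[\mathcal A(v')\in Y]$ for all inputs $v,v'$
and all sets $Y$ of reports.
\end{definition}

\begin{definition}[Frequency Oracle]
A frequency oracle with error $\lambda$ and failure probability $\beta$ answers
each fixed query $v\in\cD$ with a number $\hat f[v]$ such that
$\Pr[|\hat f[v]-f[v]|>\lambda]\le\beta$.
\end{definition}

\begin{definition}[Succinct Histogram]
A succinct histogram with error $\lambda$ and failure probability $\beta$ is a
list of $O(n/\lambda)$ pairs $(v,\hat f[v])$. With probability at least
$1-\beta$, it must include every $v$ with $f[v]\ge\lambda$ (the \emph{heavy
hitters}), and all its estimates must be accurate to within~$\lambda$.
\end{definition}

When $d$ is huge, the server can neither store nor inspect all frequencies.
\emph{Sketching} addresses the first difficulty by hashing into a small domain.
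\emph{Hierarchical search} addresses the second by growing the heavy hitters
prefix by prefix. \citet{BNST17} analyzed both methods, with error a factor of up
to $\sqrt{\log n}$ above the optimum. \citet{WW22} removed this factor with their
algorithms \oracle{} and \heavy{}.

These algorithms are short, but their analysis is long. To report only once, each
user is assigned to one level of the search tree and to one row of that level's
sketch. The rows are therefore dependent, and the usual argument for the median of
independent estimates does not apply. Wu and Wirth deal with this by proving
concentration for norms of frequency vectors. They use McDiarmid's inequality,
Azuma's inequality, a Bernstein inequality for martingales, and a version of
McDiarmid's inequality for permutations.

\begin{quote}
\textbf{Research Question:} Can the same guarantees be derived from a tail bound
for a single count?
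\end{quote}

\subsection{Our Contributions}

They can. We reprove both main results of \citet{WW22}: the black-box sketching
framework (Theorem~\ref{thm:framework}) and the succinct histogram guarantee
(Theorem~\ref{thm:heavy}). We keep their error, time, memory and communication
bounds, and we cover both of their partitioning schemes. The algorithms are
theirs, apart from parameter settings and a cap on list sizes. Our contribution is
the analysis, which rests on two observations.

\begin{enumerate}[leftmargin=*]
\item \emph{Pool the groups that fail alike.} If $t$ groups each contain too many
holders of $v$, then so does their union, with $t$ times the excess. The union of
$t$ given groups is just one random sample of the users. The Chernoff bound makes
this event exponentially unlikely in $t$, which pays for a union bound over the
choice of groups.
\item \emph{Compare each group with the whole population.} The pooling argument
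is unchanged if a sketch uses only some of the groups. So the levels of the search
tree need no analysis of their own, and one statement
(Theorem~\ref{thm:median}) serves both algorithms.
\end{enumerate}

The only probabilistic tools are the inequalities of Markov, Chebyshev and
Chernoff. Table~\ref{tab:compare} shows what is replaced.

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
Quantity to control & \citet{WW22} & This paper\\
\midrule
Row sizes & McDiarmid & Lemma~\ref{lem:pool}\\
Row frequencies, independent partitioning & McDiarmid & Lemma~\ref{lem:pool}\\
Row frequencies, permutation partitioning & Doob martingale, Azuma & Lemma~\ref{lem:pool}\\
Level sizes & Chernoff & not needed\\
Level frequencies, independent partitioning & Martingale Bernstein & not needed\\
Level frequencies, permutation partitioning & McDiarmid for permutations & not needed\\
\bottomrule
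\end{tabular}
\caption{The treatment of the random partition in the two proofs.}
\label{tab:compare}
\end{table}

\section{Preliminaries}

\subsection{Hadamard Randomized Response}

On small domains we use the standard oracle \hrr{} \citep{NXYHSS16,CKS19}.
Constant success probability is enough for us.

\begin{fact}[Algorithm \hrr]\label{fact:hrr}
Let $m$ be a power of two, and let the users in a set $W$ hold elements of a
domain of size $m$. There is an $\eps$-LDP frequency oracle with error
$(30/\eps)\sqrt{|W|}$ and failure probability $1/100$. Each user sends one bit and
needs $\tilde O(1)$ time and memory. The server needs $\tilde O(|W|+m)$ time and
$\tilde O(m)$ memory, and then $\tilde O(1)$ time per query.
\end{fact}

The Appendix gives the short proof.

\subsection{The Chernoff Bound}

\begin{fact}[{\citealp[Theorems~2.1 and~2.10]{JLR00}}]\label{fact:chernoff}
Let $X$ be binomial or hypergeometric with mean $\mu$, and let $a>0$. Each of
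$\Pr[X\ge\mu+a]$ and $\Pr[X\le\mu-a]$ is at most $\exp(-a^2/(2\mu+a))$.
\end{fact}

\subsection{Lower Bounds}

\citet{BNS19} show that estimating all $d$ frequencies under $\eps$-LDP, with
failure probability $\beta$, requires error
$\Omega((1/\eps)\sqrt{n\ln(d/\beta)})$ in the nontrivial range of parameters. We
quote this bound only for comparison; none of our proofs uses it.

\section{Frequency Oracle}\label{sec:oracle}

Let $\Aor$ be any $\eps$-LDP frequency oracle with the following properties when
it is run on a set $W$ of users and a domain of size $m$.
\begin{itemize}[leftmargin=*]
\item Its server takes $\tilde O(\Ptime(|W|,m))$ time and
$\tilde O(\Pmem(|W|,m))$ memory. As usual, these bounds are nondecreasing, and
$\Ptime$ is at least the number of reports.
\item For some constant $c$, it has error $(c/\eps)\sqrt{|W|}$ with failure
probability $1/100$.
\end{itemize}
Wu and Wirth assume an error bound at every failure probability. We need only this
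one case of their assumption.

\begin{thm}[Sketching Framework; {\citealp[Theorem~3.1]{WW22}}]
\label{thm:framework}
For each $\beta\in(0,1)$, one can build from $\Aor$ an $\eps$-LDP frequency oracle
on $\cD$ with failure probability $\beta$ and error
\[
  O\big((1/\eps)\sqrt{n\ln(4/\beta)}\big).
\]
Its server takes $\tilde O(\Ptime(n,\sqrt n))$ time and
$\tilde O(\Pmem(n,\sqrt n))$ memory.
\end{thm}

\begin{corollary}[Algorithm \oracle]\label{cor:oracle}
With $\Aor=\hrr$, this error is achieved with $\tilde O(n)$ server time,
$\tilde O(\sqrt n)$ server memory and $\tilde O(1)$ query time. Each user sends
one bit and needs $\tilde O(1)$ time and memory.
\end{corollary}

\subsection{A General Framework}\label{sec:framework}

\textbf{Groups.} Split $\cU$ into $K\le n$ groups $\cU_1,\dots,\cU_K$ in either of
two ways.
\begin{itemize}[leftmargin=*]
\item \emph{Independent partitioning.} Users receive independent uniform labels
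from $[K]$.
\item \emph{Permutation partitioning.} The users are shuffled uniformly and cut
into blocks of prescribed sizes, each $\lfloor n/K\rfloor$ or $\lceil n/K\rceil$.
\end{itemize}
The server need not store the partition. In the second scheme it keeps $K$
counters, and labels each arriving user with probabilities proportional to the
places left in the groups.

\textbf{Hashing.} Let $m$ be the largest power of two not exceeding $\sqrt n$.
Write elements as vectors of $O(\log d)$ bits, and hash them by a uniformly random
$\mathbb F_2$-linear map into $\mathbb F_2^{\log_2m}$. Such a map is stored and
evaluated at cost $\tilde O(1)$, and two distinct elements collide with
probability $1/m$.

Algorithm~\ref{alg:sketch} builds a sketch from $k$ of the $K$ groups. We take
$K=k$ in this section, and $K>k$ is allowed for the sake of
Section~\ref{sec:hist}. Every user takes part in at most one run of $\Aor$, and the
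partition and hash functions do not depend on the data. Hence the algorithm is
$\eps$-LDP.

\begin{algorithm}[ht]
\caption{Sketch on $k$ of the $K$ groups}\label{alg:sketch}
\textit{Construction}
\begin{algorithmic}[1]
\REQUIRE A set $I\subseteq[K]$ of $k$ indices, fixed before the partition is drawn.
\FOR{$i\in I$}
  \STATE Draw an independent hash function $h_i$ and send it to the users of $\cU_i$.
  \STATE Run an independent copy of $\Aor$ on $\cU_i$, with user $u$ holding
  $h_i(v^{(u)})$.
\ENDFOR
\end{algorithmic}
\textit{Query}
\begin{algorithmic}[1]
\REQUIRE An element $v$.
\STATE For $i\in I$, let $Z_i$ be the answer of copy $i$ to the query $h_i(v)$.
\RETURN $\hat f[v]\leftarrow\textbf{Median}(K\cdot Z_i:i\in I)$.
\end{algorithmic}
\end{algorithm}

\subsection{Utility Analysis}

Both main theorems follow from the next statement.

\begin{thm}\label{thm:median}
Let $t$ be a positive integer, let $k=8t\le K\le n$, and put $C\doteq3c+908$. Under
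either partitioning scheme, for each fixed $v$, Algorithm~\ref{alg:sketch}
satisfies
\[
  \Pr\Big[\,|\hat f[v]-f[v]|>(C/\eps)\sqrt{nK}\,\Big]\le4\cdot2^{-t}.
\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:framework} and Corollary~\ref{cor:oracle}]
Take $t=\lceil\log_2(4/\beta)\rceil$ and $K=k=8t$. If $K>n$, answering $0$ gives
error at most $n\le\sqrt{nK}$. Otherwise Theorem~\ref{thm:median} gives the error
bound. The server runs $k\in\tilde O(1)$ copies of $\Aor$, each with at most $n$
users and a domain of size at most $\sqrt n$, and a query consults each copy once.
For the corollary, insert the costs from Fact~\ref{fact:hrr}.
\end{proof}

To prove Theorem~\ref{thm:median}, write
\[
  \sigma\doteq\sqrt{n/K}\ge1,
\]
so that an average group has $\sigma^2$ users. The following lemma is all that we
need to know about the partition.

\begin{lemma}[Pooling]\label{lem:pool}
Fix a set $V\subseteq\cU$, a set $S\subseteq[K]$ of $t$ indices, and a sign
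$\xi\in\{-1,+1\}$. Then
\[
  \Pr\Big[\,\xi\big(|V\cap\cU_i|-|V|/K\big)>8\sigma
  \text{ for every }i\in S\,\Big]\le50^{-t}.
\]
\end{lemma}

\begin{proof}
Let $W\doteq\bigcup_{i\in S}\cU_i$ be the pool, let $X\doteq|V\cap W|$, and let
$\mu\doteq\E[X]$. Under independent partitioning, $X$ is binomial with mean
$t|V|/K$. Under permutation partitioning, $W$ is a uniform subset whose size is
fixed and within $t$ of $tn/K$, so $X$ is hypergeometric with mean $|V||W|/n$. In
both cases $|\mu-t|V|/K|\le t\le t\sigma$, and hence $\mu\le2t\sigma^2$.

Adding the $t$ inequalities in the event gives $\xi(X-\mu)>7t\sigma$. By
Fact~\ref{fact:chernoff}, this has probability at most
\[
  \exp\left(-\frac{49t^2\sigma^2}{4t\sigma^2+7t\sigma}\right)
  \le e^{-49t/11}\le50^{-t}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:median}]
Let $V$ be the set of users holding $v$, so that $|V|=f[v]$, and let
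$N_i\doteq|V\cap\cU_i|$. A group $i\in I$ may have any of four \emph{faults}:
\begin{enumerate}[label=(F\arabic*),leftmargin=3.5em]
\item $N_i>|V|/K+8\sigma$;
\item $N_i<|V|/K-8\sigma$;
\item $|\cU_i|>n/K+8\sigma$;
\item it does not have (F3), yet $|Z_i-N_i|>(3c+900)\sigma/\eps$.
\end{enumerate}
A group with no fault satisfies
$|KZ_i-f[v]|\le CK\sigma/\eps=(C/\eps)\sqrt{nK}$. If the median violates this
bound, then at least $k/2=4t$ groups are faulty, and so \emph{some $t$ groups share
a fault}.

We claim that any $t$ given groups share a given fault with probability at most
$50^{-t}$. For (F1) and (F2) this is Lemma~\ref{lem:pool}, and for (F3) it is the
same lemma with $\cU$ in place of $V$.

For (F4), condition on the partition, and consider a group without (F3). It has at
most $9\sigma^2$ users. The error $Z_i-N_i$ is the number of users of
$\cU_i\setminus V$ whose elements collide with $v$ under $h_i$, plus the error of
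the $i$th copy of $\Aor$. Since $m>\sqrt n/2\ge\sigma$, the first term has mean at
most $9\sigma^2/m\le9\sigma$. By Markov's inequality, it exceeds $900\sigma$ with
probability at most $1/100$. Whatever $h_i$ is, the second term exceeds
$3c\sigma/\eps$ in absolute value with probability at most $1/100$. So each group
has (F4) with conditional probability at most $1/50$. Given the partition, these
events are independent, because the groups use independent hash functions and
oracles. This proves the claim.

A union bound over the fault and the $t$ groups bounds the failure probability by
\[
  4\binom{8t}{t}50^{-t}\le4\left(\frac{8e}{50}\right)^t\le4\cdot2^{-t}.\qedhere
\]
\end{proof}

\subsection{Comparison With Previous Approaches}

\citet{BNST17} make the group counts independent by Poisson approximation. This
multiplies failure probabilities by a polynomial in $n$, which puts $\ln(n/\beta)$
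in the error. \citet{WW22} avoid the loss by proving concentration for the sum,
over all groups, of the $\ell_2$ distance between a group's frequency vector and
its expectation. That controls every element at once, whereas a query concerns
only one. We keep their division of the error into sampling, collision and oracle
terms, but we only ever count the members of one fixed set in one random sample.

Taking a union bound over sets of cells is a classical way to bound the deviation
of a multinomial vector. \citet{Can20} presents it next to a proof by McDiarmid's
inequality, for the problem of learning a discrete distribution. Our proof stands
to that of Wu and Wirth much as those two proofs stand to each other. A product
bound like Lemma~\ref{lem:pool} can also be obtained from the theory of negative
association \citep{JP83,DR98}, which pooling lets us do without.

\section{Succinct Histogram}\label{sec:hist}

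\begin{thm}[{\citealp[Theorem~4.1]{WW22}}]\label{thm:heavy}
Let $\beta\in(0,1)$. Under either partitioning scheme, the hierarchical search
algorithm \heavy{} is $\eps$-LDP and returns a succinct histogram of at most
$\sqrt n$ pairs, with failure probability $\beta$ and error
\begin{equation}\label{eq:all}
  \lambda\in O\left(\frac1\eps
  \sqrt{n\left(\ln\frac d\beta+\frac{\ln d\cdot\ln(1/\beta)}{\ln n}\right)}\right).
\end{equation}
In particular, for $d\ge\sqrt n$,
\begin{equation}\label{eq:ww}
  \lambda\in O\left(\frac1\eps
  \sqrt{n\cdot(\ln d)\cdot\left(1+\frac{\ln(1/\beta)}{\ln n}\right)}\right).
\end{equation}
Each user sends one bit and needs $\tilde O(1)$ time and memory. In every
execution, the server takes $\tilde O(n)$ time and $\tilde O(\sqrt n)$ memory.
\end{thm}

\begin{remark}
Wu and Wirth state \eqref{eq:ww}. They write each element with $2\log d/\log n$
symbols, which presupposes $d\ge\sqrt n$, and their analysis takes this number to
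be at least two. Some such condition is necessary: for $d=2$ and $\beta=1/n$,
formula~\eqref{eq:ww} would contradict the lower bound of \citet{BNS19}.
Bound~\eqref{eq:all} holds for every $d$. It matches the lower bound if either
$1/\beta$ or $d$ is at most polynomial in $n$.
\end{remark}

\subsection{\heavy}

\textbf{Parameters.} Set
\[
  b\doteq\min\{d,\lceil\sqrt n\rceil\},\qquad
  L\doteq\lceil\log_bd\rceil,\qquad
  t\doteq\lceil\log_2(4b^4/\beta)\rceil,\qquad
  K\doteq8tL,
\]
and let $\lambda'\doteq(1000/\eps)\sqrt{nK}$ and $\lambda\doteq3\lambda'$. If
$K>n$, then $\lambda>n$ and we return the empty list, which is correct. From now
on, $K\le n$.

\textbf{Prefixes.} Write the elements of $\cD$ as strings of length $L$ over an
alphabet $\Lambda$ of size $b$. For a string $s$ of length at most $L$, let $f[s]$
count the users whose element begins with $s$. The \emph{children} of $s$ are its
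$b$ extensions by one symbol, and $\bot$ is the empty string.

\textbf{Frequency Oracles.} Partition the users into $K$ groups, and reserve a
different block of $k=8t$ groups for each level $\tau\in[L]$. This is the same as
first partitioning into levels and then into rows, as Wu and Wirth do. At level
$\tau$, run Algorithm~\ref{alg:sketch} with \hrr{} on that level's block, taking
each user's input to be the length-$\tau$ prefix of their element. This provides an
estimate $\hat f[s]$ for each $s\in\Lambda^\tau$.

\textbf{Search Strategy.} Start from $\cP_0\doteq\{\bot\}$, and for
$\tau=1,\dots,L$ compute
\[
  \cP_\tau\leftarrow\{s\in\cP_{\tau-1}\times\Lambda:\hat f[s]\ge2\lambda'\}.
\]
If a set under construction ever exceeds $n/\lambda'$ strings, stop and return the
empty list. Otherwise, return the pairs $(v,\hat f[v])$ for $v\in\cP_L\cap\cD$.

\subsection{Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:heavy}]
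Each user belongs to one group and sends one \hrr{} report, which gives privacy and
the user costs.

\emph{Correctness.} Call a string $s$ \emph{frequent} if $s=\bot$ or
$f[s]\ge\lambda'$. The frequencies of the strings of any one length sum to $n$, so
each positive length has at most $n/\lambda'\le\sqrt n$ frequent strings. Let
$\Gamma$ consist of the children of all frequent strings of length less than $L$.
This set is determined by the data alone. If $L=1$, then $|\Gamma|=b$. Otherwise
$b=\lceil\sqrt n\rceil$ and $L\le K\le n\le b^2$, so $|\Gamma|\le Lb^2$. In both
cases $|\Gamma|\le b^4$.

Apply Theorem~\ref{thm:median} to each $s\in\Gamma$, regarding all $n$ users as
holding their prefixes of the same length as $s$. For \hrr{} we have $c=30$, and so
$C\le1000$. Thus, with probability at least $1-4b^42^{-t}\ge1-\beta$,
\begin{equation}\label{eq:good}
  |\hat f[s]-f[s]|\le\lambda'\qquad\text{for all }s\in\Gamma.
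\end{equation}
Assume \eqref{eq:good}. If every string in $\cP_{\tau-1}$ is frequent, then every
string queried at level $\tau$ lies in $\Gamma$, and each one that is kept has
$f[s]\ge2\lambda'-\lambda'$ and so is frequent. By induction, the search keeps only
frequent strings. It therefore never stops early, and all returned estimates have
error at most $\lambda'$. If $f[v]\ge3\lambda'$, then each nonempty prefix $s$ of
$v$ has $f[s]\ge3\lambda'$ and lies in $\Gamma$, so $\hat f[s]\ge2\lambda'$. These
prefixes are kept one after another, and $v$ is returned.

\emph{Error Bound.} From the definitions of $b$ and $L$, we have
$L\ln b\le2\ln d$ and $L\le1+2\ln d/\ln n$. Therefore
\[
  K\in O\big(L\ln b+L\ln(1/\beta)\big)\subseteq
  O\left(\ln\frac d\beta+\frac{\ln d\cdot\ln(1/\beta)}{\ln n}\right),
\]
which gives \eqref{eq:all}. When $d\ge\sqrt n$, we have $1\le2\ln d/\ln n$, and
\eqref{eq:ww} follows.

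\emph{Resources.} The server runs $K\in\tilde O(1)$ copies of \hrr{} on domains of
size at most $\sqrt n$, using $\tilde O(n)$ time and $\tilde O(\sqrt n)$ memory in
total. By the stopping rule, the output has at most
$n/\lambda'=3n/\lambda\le\sqrt n$ pairs, and each completed $\cP_\tau$ has at most
$\sqrt n$ strings. So each of the $L$ levels makes at most $b\sqrt n\le2n$ queries,
one at a time, each costing $\tilde O(1)$.
\end{proof}

\subsection{Comparison With Previous Approaches}

The pruned prefix search goes back, in this model, to \textbf{TreeHist}
\citep{BNST17}, which also assigns each user to a pair consisting of a level and a
row. The alphabet of size $\sqrt n$ and the induction through the fixed set
$\Gamma$ are taken from \citet{WW22}.

The difference lies in how \eqref{eq:good} is reached. Wu and Wirth show that a
level's oracle is accurate for the users of that level, and then, separately, that
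those users resemble the population. The second step must reflect the small
variance of a $1/L$ sample, which is why they need two further concentration
inequalities. In our proof, the level's own frequencies never appear. The variance
is accounted for by $\mu$ in Lemma~\ref{lem:pool}, and the only effect of having
$L$ levels is that $K$ grows from $k$ to $kL$.

\section{Related Work}

\textbf{Frequency Oracle.} Optimal error is easier to obtain if a query may read
all $n$ reports, as in the oracles of \citet{BS15} and \citet{HQYC22}. Such queries
are too slow for the search of Section~\ref{sec:hist}, which can make about $n$ of
them. Taking the median of hashed counts is standard in streaming algorithms
\citep{CCF02,CY20}. \citet{PT22} analyze a private version in the central model,
where the users need not be partitioned.

\textbf{Succinct Histogram.} A second line of work recovers heavy hitters with
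error-correcting codes \citep{BS15,BNST17}. It leads to
\textbf{PrivateExpanderSketch} \citep{BNS19}, which attains error
$O((1/\eps)\sqrt{n\ln(d/\beta)})$ using list-recoverable codes built from
expanders. That is better than \eqref{eq:all} when both $d$ and $1/\beta$ are
superpolynomial in $n$; like Wu and Wirth, we leave this gap open for hierarchical
search. Extending prefixes by many bits at a time has been studied in practice by
\citet{WLJ21} and \citet{CMM21}.

\appendix
\section{Proof of Fact~\ref{fact:hrr}}

This is the standard argument. Identify the domain with $\mathbb F_2^{\log_2m}$,
and let $H[r,x]\doteq(-1)^{\langle r,x\rangle}$. A user $u$ holding $x_u$ receives
an independent uniform vector $r_u$. The report $y_u$ equals $H[r_u,x_u]$ with
probability $e^\eps/(e^\eps+1)$, and equals $-H[r_u,x_u]$ otherwise. The ratio of
these two probabilities is $e^\eps$, so the report is $\eps$-LDP.

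Let $\kappa\doteq(e^\eps+1)/(e^\eps-1)\le1+2/\eps\le3/\eps$. The server estimates
the frequency of $x$ by
\[
  \sum_{u\in W}\kappa\,y_u\,H[r_u,x].
\]
The terms are independent and have absolute value $\kappa$. Since
$\E[\kappa y_u\mid r_u]=H[r_u,x_u]$, the term of user $u$ has mean
$\E[(-1)^{\langle r_u,x_u+x\rangle}]$, which is $1$ if $x_u=x$ and $0$ otherwise.
So the estimate is unbiased, with variance at most $\kappa^2|W|$. By Chebyshev's
inequality, its error exceeds $10\kappa\sqrt{|W|}$ with probability at most
$1/100$.

As reports arrive, the server maintains the $m$ counters
$\omega[r]\doteq\sum_{u:r_u=r}y_u$. The vector of all estimates is
$\kappa H\omega$. The fast Walsh--Hadamard transform computes it in place with
$O(m\log m)$ operations, after which each query is a table lookup. \qed

\end{document}
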